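# Masses of the particle-like structures of the Sine-Gordon equation in any number of space dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zarmi proposed to regard a first integral of the Sine-Gordon equation, evaluated on a multi-soliton solution in (1+2) dimensions, as the mass density of an extended particle. It is shown here that, among bounded slower-than-light solutions in (1+n) dimensions, n ≥ 2, structures of finite positive mass exist precisely for n = 2 and n = 3. For n = 2, the mass of every N-soliton structure is found in closed form. It is a sum over soliton pairs of a Lobachevsky function of the crossing angle, and does not depend on the phases. For n = 3, where multi-soliton solutions yield infinite rods, solutions whose front follows a large minimal surface are shown to have finite mass. As the surface is dilated, the mass tends to 16π³/3 times the degree of the Gauss map of the surface. For every n ≥ 4, the only bounded solutions of finite mass are the vacua and the single soliton, whose mass is zero.

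## 1. Introduction

The Sine-Gordon equation,

$$\partial_\mu\partial^\mu u+\sin u=0, \tag{1}$$

has slower-than-light N-soliton solutions in (1+2) dimensions for every N [2, 3]. Zarmi [1] observed that the functional

$$R[u]=\tfrac12\,\partial_\mu u\,\partial^\mu u+(1-\cos u) \tag{2}$$

vanishes on one soliton and is concentrated at the junctions of several. He interpreted its space integral as the mass of a particle. Positivity and localization were derived in [1] for two solitons, and the mass was not evaluated. In the sequels [4], the same functional in (1+3) dimensions produced infinitely long rods. To obtain localized blobs, a further operation had to be applied to the rods [5].

The static form of Eq. (1) is an equation of Allen-Cahn type, and R is known in that theory as the discrepancy, or Modica's P-function [6, 7]. In the plane, Liu and Wei [8], using [9], identified the solutions of finite Morse index with the multi-solitons. In three dimensions, del Pino, Kowalczyk and Wei [10] constructed solutions whose fronts follow minimal surfaces. Recent rigidity theorems in higher dimensions assume a finite Morse index [11, 12]. That assumption cannot imply flatness in all dimensions, as stable non-planar solutions exist for n = 8 [13].

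This paper addresses two questions that, to my knowledge, these works leave open: in which dimensions can R have a finite positive integral, and what is its value? The answers are Results 1–3 below. Result 3 holds for all n ≥ 4, with no assumption on stability, energy growth or asymptotic behavior.

The basic identities are collected in Section 2. The mass in (1+2) dimensions is computed in Section 3. Structures of finite mass in (1+3) dimensions are obtained in Section 4, and are excluded in higher dimensions in Section 5. Comments are offered in Section 6. A geometric lemma is proved in Appendix I.

## 2. The mass density

### 2.1 Static solutions

A solution that moves rigidly at a velocity |v| < 1 is a Lorentz transform of a static one, and R is a scalar. It therefore suffices to study bounded solutions of Δu = sin u in ℝⁿ. Define

$$W=1-\cos u,\quad e=W+\tfrac12|\nabla u|^2,\quad R=W-\tfrac12|\nabla u|^2,\quad m=\int R\,d^nx . \tag{3}$$

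Here e is the energy density and m is the rest mass. The single soliton, or kink, is h(**k**·x + δ), where |**k**| = 1 and

$$h(t)=4\tan^{-1}e^{t},\qquad h'(t)=2\,\mathrm{sech}\,t,\qquad \int h'^2dt=8 . \tag{4}$$

All derivatives of a bounded solution are bounded, by elliptic estimates. Three further known facts will be used.

**(a) Modica's inequality [6].** A bounded solution obeys R ≥ 0. Hence e ≤ 2W, and a solution that touches a vacuum value 2πl is constant. Apart from the vacua, one may assume 0 < u < 2π.

**(b) Gibbons' conjecture, proved in [14].** If u tends to 0 and 2π as xₙ → −∞ and +∞, respectively, uniformly in the other variables, then u = h(xₙ + δ).

**(c) Decay near a vacuum.** If u < 1 throughout a ball of radius r, then e ≤ C exp(−r/C) at its center. This follows from Δu ≥ u/2 by comparison. The same holds if u > 2π − 1.

### 2.2 Identities

As is customary in phase-field theory (see, e.g., [15]), write u = h(z). Then

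$$s\equiv1-|\nabla z|^2\in[0,1],\qquad R=2s\,\mathrm{sech}^2z,\qquad \Delta z=-s\tanh z . \tag{5}$$

Substituting Eq. (5) in ½Δ|∇z|² = |D²z|² + ∇z·∇Δz gives

$$-\tfrac12\,\mathrm{div}\!\left(\mathrm{sech}^2z\,\nabla s\right)+s(1-s)\,\mathrm{sech}^4z=|D^2z|^2\,\mathrm{sech}^2z . \tag{6}$$

By the strong maximum principle, either s > 0 everywhere or s ≡ 0. In the latter case z is affine, so that u is a kink. This recovers a result of [7].

Suppose that m < ∞. Multiply Eq. (6) by a cutoff function of x/L, and move both derivatives in the first term off s. That term contributes O(m/L). Hence

$$\int|D^2z|^2\,\mathrm{sech}^2z\;d^nx\le m/2 . \tag{7}$$

Finally, the stress tensor obeys

$$S=e\,I-\nabla u\otimes\nabla u,\qquad \mathrm{div}\,S=0,\qquad \mathrm{div}(Sx)=\mathrm{tr}\,S=(n-1)e+R . \tag{8}$$

## 3. Mass of multi-soliton structures in (1+2) dimensions

### 3.1 The solutions

Let **k**₁, …, **k**_N be pairwise non-parallel unit vectors, N ≥ 2, and let θᵢⱼ ∈ (0, π) be the angle between **k**ᵢ and **k**ⱼ. The static N-soliton solution [2, 3, 8] is

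$$u=4\tan^{-1}(g/f),\qquad \xi_i=\mathbf k_i\cdot x+\delta_i,\qquad V_{ij}=\tan^2(\theta_{ij}/2). \tag{9}$$

Here f and g are the sums, over the even and the odd subsets J of {1, …, N}, respectively, of

$$V_J\exp\Big(\sum_{i\in J}\xi_i\Big),\qquad V_J=\prod_{i<j;\ i,j\in J}V_{ij}. \tag{10}$$

**Result 1.** *For all N and all phases δᵢ, the mass of the solution (9) is*

$$m=\sum_{i<j}\mu(\theta_{ij}),\qquad \mu(\theta)=16\int_0^\theta\log\cot\frac t2\,dt . \tag{11}$$

The proof occupies Sections 3.2–3.4.

### 3.2 Localization for any N

Set yᵢ = exp(ξᵢ)/(1 + exp(ξᵢ)), and divide f and g by ∏(1 + exp(ξᵢ)). They become non-negative polynomials on the closed cube [0,1]ᴺ, whose sum is at least min V_J > 0. Thus u = 4 arg(f + ig) is a smooth function of y on the *closed* cube. Derivatives with respect to x and δ are linear combinations of the operators yᵢ(1 − yᵢ)∂/∂yᵢ, which are tangent to the faces.

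On the face yᵢ = 0, u is the solution with soliton i removed. On the face yᵢ = 1, it is 2π minus that solution, with each δⱼ shifted by log Vᵢⱼ. In particular, u is a single kink on each edge of the cube.

Let ℓ(x) be the second smallest of the numbers |ξᵢ(x)|. The point y lies within a distance O(exp(−ℓ)) of an edge. Therefore, u and its derivatives differ from those of a kink by O(exp(−ℓ)), and

$$|R|+\Big|\frac{\partial R}{\partial\delta_l}\Big|\le Ce^{-\ell}\le C\sum_{i<j}e^{-\max(|\xi_i|,|\xi_j|)} . \tag{12}$$

The constant depends only on the directions. Hence m is finite, and may be differentiated with respect to the phases under the integral sign.

### 3.3 Two solitons

Let θ = 2β, p = cos β, q = sin β, and choose the axes so that **k**₁,₂ = (p, ±q). A translation brings both phases to log(p/q). Then

$$e^z=\frac{p\cosh qx_2}{q\cosh px_1},\qquad R=\frac{8p^2q^2}{p^2\cosh^2qx_2+q^2\cosh^2px_1}. \tag{13}$$

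In the variables v₁ = p tanh px₁ and v₂ = q tanh qx₂, the mass is

$$m=8\int_{-p}^{p}\int_{-q}^{q}\frac{dv_2\,dv_1}{1-v_1^2-v_2^2}. \tag{14}$$

The rectangle is inscribed in the unit circle. Divide it into four triangles with a common vertex at the origin. Their half-angles are β and π/2 − β, each occurring twice. In polar coordinates, a triangle of half-angle β contributes to the double integral

$$-\frac12\int_{-\beta}^{\beta}\log\frac{\sin(\beta-\phi)\sin(\beta+\phi)}{\cos^2\phi}\,d\phi=-2\int_0^\beta\log(2\sin t)\,dt\equiv2\Lambda(\beta), \tag{15}$$

where Λ is the Lobachevsky function. Thus m = 32[Λ(θ/2) + Λ(π/2 − θ/2)]. This expression vanishes at θ = 0, and its derivative is 16 log cot(θ/2). It therefore equals μ(θ).

### 3.4 Any number of solitons

The first step is to show that m does not depend on the phases. The argument is in the spirit of Gui's Hamiltonian identities [16].

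Let τⱼ be a unit vector perpendicular to **k**ⱼ. Consider the polygon Ω_L defined by |τⱼ·x| ≤ L for all j, with outer normal ν. For large L, each line ξⱼ = 0 crosses its boundary at right angles, at two points. These 2N points are at distances at least cL from the corners and from one another. On the boundary, ℓ ≥ cL. By Section 3.2, up to errors exponentially small in L, u is a kink near each crossing point and a vacuum elsewhere on the boundary. The same is true after differentiation with respect to x or δ.

For a kink that crosses a side at right angles, ∂u/∂ν = 0 and ν·Sx = Lh′². The integral of the latter is 8L, whatever the phase. As tr S = 2W in two dimensions, Eq. (8) gives

$$\int_{\Omega_L}2W=16NL+O(e^{-cL}),\qquad \frac{\partial}{\partial\delta_l}\int_{\Omega_L}2W=O(e^{-cL}). \tag{16}$$

The field equation gives

$$\frac{\partial}{\partial\delta_l}\int_{\Omega_L}e=\oint\frac{\partial u}{\partial\delta_l}\frac{\partial u}{\partial\nu}=O(e^{-cL}). \tag{17}$$

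Since R = 2W − e, letting L → ∞ yields ∂m/∂δₗ = 0.

The mass may now be evaluated with widely separated junctions. Take δ = λδ⁰, where no three of the lines **k**ᵢ·x + δᵢ⁰ = 0 meet, and let λ → ∞. Divide the plane into the regions in which |ξᵢ| and |ξⱼ| are the two smallest of the |ξₗ|. In such a region, use ξᵢ and ξⱼ as integration variables.

At fixed (ξᵢ, ξⱼ), every other ξₗ tends to +∞ or to −∞. The point then belongs to the region for large λ, and R tends to a two-soliton density with angle θᵢⱼ. By Eq. (12), dominated convergence applies, and the region contributes μ(θᵢⱼ). This proves Eq. (11). ∎

### 3.5 Mass spectrum and "bound states"

The function μ obeys μ(π − θ) = μ(θ) and μ″ = −16/sin θ < 0. Its maximum is μ(π/2) = 32G, where G is Catalan's constant.

Order the angles of the soliton lines as 0 ≤ ψ₁ < … < ψ_N < π, and set ψᵢ₊_N = ψᵢ + π. Then

$$m=\frac12\sum_{l=1}^{N-1}\sum_{i=1}^N\mu(\psi_{i+l}-\psi_i)\le\frac N2\sum_{l=1}^{N-1}\mu\Big(\frac{l\pi}{N}\Big)\equiv m_N . \tag{18}$$

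The inequality is Jensen's, since for each l the N arguments have mean lπ/N. Equality holds only for equally spaced lines. The mass is continuous in the angles, and tends to zero as all the lines become parallel. Hence, *the N-soliton masses fill exactly the interval (0, m_N]*.

Ref. [1] suggested that a cluster of junctions resembles a bound state. By Eq. (11), such a cluster has no mass defect: its mass is the same whether the junctions overlap or are far apart. On the other hand, Eq. (16) gives

$$\int_{\Omega_L}e=16NL-m+o(1). \tag{19}$$

The first term is the energy of N free kinks of length 2L. Thus, *m is exactly the energy saved by the crossing of the solitons*.

## 4. Particle-like structures in (1+3) dimensions

### 4.1 The solutions

Let M be a complete, connected, embedded, non-planar minimal surface of finite total curvature. Its ends have the form x₃ = aⱼ log r + O(1), and the aⱼ are assumed distinct. Its second fundamental form A and Gauss curvature K obey |A|² = −2K = O(r⁻⁴), and [17]

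$$\int_MK=-4\pi D,\qquad D=\text{genus}+\text{number of ends}-1 . \tag{20}$$

D is the degree of the Gauss map. Let M_α = M/α, and let d be the signed distance from M_α. Consider solutions u_α, with 0 < u_α < 2π, that have the following property.

**(P)** For every ε > 0 there is a number b such that, for all small α, u_α ≤ ε where d ≤ −b, and u_α ≥ 2π − ε where d ≥ b.

Such solutions exist when M is non-degenerate, meaning that its bounded Jacobi fields all arise from rigid motions. This is Theorem 1 of [10], with the logarithmic parameters of that theorem set to zero. It provides, for small α, a bounded solution that equals h(d − q) + O(α) near M_α, with q bounded, and each of whose level sets lies at a bounded distance from M_α.

That theorem is stated for a potential with two wells. One may modify W outside [0, 2π] to meet this requirement, because Modica's inequality then confines the solution to (0, 2π). Admissible surfaces include the catenoid (D = 1) and the Costa-Hoffman-Meeks surfaces of every genus (D = 3, 4, 5, …); see [10].

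**Result 2.** *If (P) holds, then, for small α, the density R[u_α] is positive and integrable over ℝ³, and*

$$\lim_{\alpha\to0}m[u_\alpha]=\frac{2\pi^2}{3}\int_M|A|^2=\frac{16\pi^3}{3}\,D . \tag{21}$$

Positivity follows from Section 2.2, as (P) excludes a planar kink. In the rest of this section, constants do not depend on α.

### 4.2 Finiteness of the mass

By (P) and fact (c), there is a κ > 0 such that

$$e\le C\exp(-2\kappa|d|). \tag{22}$$

The ends of M separate logarithmically. Hence, for a small fixed η > 0, normal coordinates (y, d), y ∈ M_α, are valid in the tube

$$|d|\le w(y)\equiv(\eta/\alpha)\log(2+\alpha|y|).$$

With A now referring to M_α, one may require |d||A| ≤ 1/8 in the tube. As M_α is minimal, one has there

$$|D^2d|\le2|A|,\qquad |\Delta d|\le2|d|\,|A|^2 .$$

Outside the half-tube |d| ≤ w/2, one has |d| ≥ (c/α) log(2 + α|x|). Thus, the integral of e·exp(κ|d|) over that outer region tends to zero with α.

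Let Θ be a cutoff of bounded gradient that equals 1 in the half-tube and vanishes outside the tube. Let ζ(y) be a compactly supported cutoff on M_α. Set ν = ∇d and χ = sinh(κd)/κ, and let ∇′ be the part of the gradient perpendicular to ν. Note that S(ν, ν) = R + |∇′u|². Testing div S = 0 with the vector field χζ²Θν gives

$$\int\chi'\zeta^2\Theta\left(R+|\nabla'u|^2\right)=\int\chi\zeta^2\Theta\left[D^2d(\nabla'u,\nabla'u)-e\,\Delta d\right]+\int\chi\,\Theta\,u_\nu\,\nabla'u\cdot\nabla\zeta^2-\int\chi\zeta^2S(\nu,\nabla\Theta). \tag{23}$$

Using |χ| ≤ |d|χ′, the terms on the right are estimated as follows.

- The term with D²d is at most ¼∫χ′ζ²Θ|∇′u|².
- By Eq. (22), the term with Δd is at most C∫|A|², taken over M_α. This integral does not depend on α.
- The term with ∇ζ² is at most ¼∫χ′ζ²Θ|∇′u|² + 4∫d²χ′Θu_ν²|∇ζ|². The last integral is at most C∫|∇ζ|², taken over M_α.
- The term with ∇Θ is supported in the outer region, and tends to zero with α.

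The area of M_α grows quadratically. Hence there are logarithmic cutoffs ζ → 1 with ∫|∇ζ|² → 0. Absorbing the terms in |∇′u|² on the left, and using R ≥ 0, one finds that ∫R exp(κ|d|) ≤ C.

By (P), z vanishes within a bounded distance of every point of M_α. As |∇z| ≤ 1, it follows that |z| ≤ |d| + C. Therefore

$$\int R\,e^{\kappa|z|}\,d^3x\le C . \tag{24}$$

In particular, the mass is finite and uniformly bounded.

### 4.3 The limiting mass

Fix T ≥ 1. By (P), the layer |z| ≤ T + 1 lies in a region |d| ≤ b_T. Take αⱼ → 0 and any points xⱼ of that region. Along a subsequence, the translates of M_α by −xⱼ converge to a plane. The translates of u converge to a solution that, by (P) and fact (b), is a kink parallel to that plane. Hence, as α → 0,

$$|\nabla z-\nu|+|D^2z|\to0\quad\text{uniformly for }|d|\le b_T . \tag{25}$$

Each level set Σₜ = {z = t}, |t| ≤ T + 1, is thus a normal graph over M_α, with uniformly small slope. Let K now denote the Gauss curvature of the level sets. In the layer, |K| ≤ C|D²z|². By Eqs. (7) and (24), the integral of |D²z|² over the layer is bounded uniformly in α. In particular, almost every Σₜ has a square-integrable second fundamental form.

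For such t, regard the Gauss map of Σₜ as a map on M_α. It is uniformly close to the Gauss map of M_α. Joining the two maps by short geodesic arcs shows that their pullbacks of the area form of the sphere differ by dω. The one-form ω is bounded by a constant times the sum of the norms of the two differentials, so that it is square-integrable. With the logarithmic cutoffs, ∫ζ dω = −∫dζ∧ω → 0. Consequently,

$$\int_{\Sigma_t}K=-4\pi D . \tag{26}$$

It remains to connect K with R. Let **n** = ∇u/|∇u|. The field equation gives ∇R = Δu∇u − D²u∇u, or

$$\frac{\nabla R}{|\nabla u|^2}=(\mathrm{div}\,\mathbf n)\,\mathbf n-(\mathbf n\cdot\nabla)\mathbf n .$$

Taking the divergence yields

$$\mathrm{div}\frac{\nabla R}{|\nabla u|^2}=(\mathrm{div}\,\mathbf n)^2-\mathrm{tr}\left[(D\mathbf n)^2\right]=2K . \tag{27}$$

Define

$$\rho(t)=4\int_{|t|}^\infty\tau\,\mathrm{sech}^2\tau\,d\tau,\qquad \int\rho\,dt=4\int t^2\,\mathrm{sech}^2t\,dt=\frac{2\pi^2}{3}. \tag{28}$$

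Let φ be ρ, smoothly cut off between |t| = T and |t| = T + 1, and set B(t) = ¼φ′(t)cosh²t. Then B = −t for |t| ≤ T, while |B| + |B′| ≤ CT everywhere.

Multiply Eq. (27) by φ(z) and integrate by parts twice. A spatial cutoff at radius L produces errors O(m/L), which disappear as L → ∞. Since |∇u|² = 4 sech²z |∇z|², the result is

$$2\int K\varphi(z)=\int R\left[B'(z)+B(z)\,\mathrm{div}\frac{\nabla z}{|\nabla z|^2}\right]. \tag{29}$$

By Eqs. (24) and (25), the right-hand side is −m + O(T exp(−κT)) + o(1), where o(1) refers to α → 0 at fixed T. By the coarea formula, Eqs. (25) and (26), and the uniform bound on ∫|K|, the left-hand side is −8πD∫φ dt + o(1). Letting first α → 0 and then T → ∞ proves Eq. (21). ∎

## 5. Absence of particle-like structures in higher dimensions

**Result 3.** *Let n ≥ 4. A bounded solution of Δu = sin u in ℝⁿ with m < ∞ is a vacuum or a single kink. In particular, m = 0.*

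### 5.1 Behavior at infinity

Assume 0 < u < 2π. As R is integrable and uniformly continuous, it tends to zero at infinity. Let |xⱼ| → ∞ with z(xⱼ) bounded. A subsequence of z(xⱼ + ·) converges smoothly on compact sets to a limit with s ≡ 0. By Eq. (6), *every such limit is an affine function with unit gradient*. In particular, s and D²z tend to zero at infinity within the layer |z| ≤ 3.

By Eqs. (5) and (7), s and |D²z|² are integrable over that layer. The function v = s sech z obeys

$$\Delta v=\mathrm{sech}\,z\,\left(\Delta s-2\tanh z\,\nabla z\cdot\nabla s\right)+s\,\Delta(\mathrm{sech}\,z).$$

Hence, by Eq. (6), |Δv| ≤ C(s + |D²z|²) in the layer. Apply the standard interior estimate

$$\|\nabla v\|_{L^1(B_1)}\le C\left(\|v\|_{L^1(B_2)}+\|\Delta v\|_{L^1(B_2)}\right)$$

on a covering of {|z| ≤ 1} by unit balls with bounded overlap, centered in that set. The doubled balls lie in |z| ≤ 3, because |∇z| ≤ 1. It follows that ∇s is integrable over {|z| ≤ 1}.

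The second fundamental form and the mean curvature of the level sets of z obey

$$|A|\le\frac{|D^2z|}{|\nabla z|},\qquad H=-\frac{s\tanh z}{|\nabla z|}+\frac{\nabla z\cdot\nabla s}{2|\nabla z|^3}. \tag{30}$$

By the coarea formula, there is a level t ∈ (−1, 1) for which Σ = {z = t} has the following properties outside some ball.

1. Σ is a smooth, properly embedded hypersurface, and |A| → 0 at infinity.
2. ∫(|A|² + |H|) < ∞ over Σ.
3. If xⱼ ∈ Σ and |xⱼ| → ∞, a subsequence of Σ − xⱼ converges locally smoothly to a single hyperplane.

It is proved in Appendix I that, for n ≥ 4, these properties confine Σ to a slab. After a rotation, the slab is |xₙ| ≤ L.

### 5.2 Reduction to one soliton

Suppose that z stayed bounded along points xⱼ whose distance from Σ tends to infinity. The affine limit of Section 5.1 would cross the level t transversally. This would put points of Σ at a bounded distance from xⱼ, a contradiction. Therefore, |z| → ∞ uniformly as the distance from Σ grows.

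If Σ is bounded or empty, u tends to a vacuum at infinity, exponentially by fact (c). Integrating Eq. (8) then gives ∫[(n − 1)e + R] = 0, which is impossible since e > 0.

Thus Σ is unbounded. Take an affine limit along Σ. Its level plane lies in a translate of the slab, and so is horizontal. It follows that z − t has opposite signs on the two half-spaces xₙ > L and xₙ < −L. Hence u tends uniformly to 0 on one side and to 2π on the other. By fact (b), u is a kink. ∎

## 6. Concluding comments

1) Results 1–3 show that bounded slower-than-light solutions with 0 < m < ∞ exist for n = 2 and n = 3, and for no larger n. By the classification in [8], Result 1 covers all planar solutions of finite, nonzero Morse index.

2) Eq. (14) shows that μ(θ) is 16 times the volume of the ideal hyperbolic pyramid over a rectangle whose diagonals meet at the angle θ (see [18] for such volumes). It may also be viewed as a Euclidean counterpart of the semiclassical soliton phase shift of [19], which is likewise an integral of a classical shift.

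3) In (1+2) dimensions, the mass varies continuously with the angles. For the (1+3)-dimensional families of Section 4, its limit depends only on the topology of the front. The catenoid gives 16π³/3, and the Costa surface gives 16π³.

4) Two formulas of [1] need adjustment. Its Eqs. (24) and (26) are too large by a factor of 2, as seen from Eq. (13) and the bound R ≤ 2. Also, Lorentz contraction makes the space integral of R in a moving frame equal to m/γ. The value γm given in its Eq. (35) is the integral of γ²R, the energy density of dust with proper density R.

5) No classification of all finite-mass solutions for n = 2 or 3 is claimed. Nor is dynamical stability: the solutions quoted from [8] and [10] have positive Morse index.

## Appendix I: Confinement to a slab

Let Σ ⊂ ℝᵏ⁺¹, k = n − 1 ≥ 3, have properties 1–3 of Section 5.1. It will be shown that Σ lies within a bounded distance of a hyperplane. One may assume that Σ is unbounded.

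Fix a small ε > 0, depending only on k. Choose a so large that sup|A| + ‖A‖₂ ≤ ε on the part of Σ with |x| ≥ a. Let p ∈ Σ be far from the origin. Rotate the coordinates x = (y, xₙ) so that the y-plane is parallel to the tangent plane at p, and y₁(p) ≥ 0. By property 3, Σ contains a graph through p, of slope at most ε, over the disc of radius 5a about y(p). This graph contains a point q with y₁(q) ≥ 4a and |q − p| ≤ 5a.

**Step 1. Extension over a half-space.** Let Π be one of the half-spaces Πᵢ^± = {±yᵢ ≥ a}. Suppose that Σ has slope at most ½ at a point above y₀ ∈ Π. Suppose also that its sheet through that point is the graph of a function F, of slope at most 1, over Π ∩ {|y − y₀| ≤ r}.

This domain is convex and contains half of the ball. The potential estimate [20, Lemma 7.16] therefore gives

$$\mathrm{osc}\,\nabla F\le C_k\sup_y\int\frac{|D^2F(y')|}{|y-y'|^{k-1}}\,dy'\le C_k\left(\|D^2F\|_\infty+\|D^2F\|_2\right)\le C_k\,\varepsilon . \tag{I.1}$$

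The second inequality uses the square-integrability of |y|¹⁻ᵏ at infinity, which holds for k ≥ 3. The bound does not depend on r. Thus the slope stays below ¾, and the implicit function theorem extends the graph to a larger r. By continuity, the graph extends over all of Π, with a change in slope of at most C_k ε.

**Step 2. Extension over the exterior of a cube.** Two graphs in Σ over a connected set coincide if they agree at one point. Apply Step 1 first to Π₁⁺, starting from q. Then extend to each Πⱼ^±, j ≥ 2, starting from its intersection with Π₁⁺. These extensions are compatible, because every non-empty intersection of two of these half-spaces is convex and meets Π₁⁺.

Finally, extend to Π₁⁻. Its intersection with the union of the previous half-spaces is connected, since k ≥ 3. The result is a graph in Σ, through q, over the exterior of the cube max|yᵢ| < a. Its slope is at most ε + 3C_k ε ≤ ½.

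Using a cutoff within the cube max|yᵢ| ≤ 3a, fill in the hole to obtain an entire graph Γₚ. It contains q, has slope O(ε), and lies in Σ outside a compact set. On Γₚ, the norms ‖A‖_∞, ‖A‖₂ and ‖H‖₁ are bounded independently of p.

**Step 3. Bounded height.** Write Γₚ as the graph of F. As D²F ∈ L² and k ≥ 3, Sobolev's inequality gives a constant vector whose difference from ∇F lies in L^{2k/(k−2)}. Since ∇F is Lipschitz, it tends to this vector at infinity.

Rotate the coordinates by a small angle so that the limit is zero. Then ∇F ∈ L^{2k/(k−2)} ∩ L^∞ ⊂ L⁶. The mean curvature equation reads, with the appropriate orientation,

$$\Delta F=H\sqrt{1+|\nabla F|^2}+\frac{D^2F(\nabla F,\nabla F)}{1+|\nabla F|^2}. \tag{I.2}$$

By Hölder's inequality, the right-hand side lies in L^{6/5} ∩ L^∞. The Newtonian kernel |y|²⁻ᵏ is integrable near the origin and lies in L⁶ at infinity. Hence the Newtonian potential of ΔF is bounded.

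The difference between F and this potential is harmonic and o(|y|), and so is constant. Thus Γₚ lies within a distance C₀ of a hyperplane Pₚ, and its tangent planes become parallel to Pₚ at infinity. The constant C₀ does not depend on p.

**Step 4. Comparison of two sheets.** Let p and p′ be two far points. Go to infinity along Pₚ ∩ Pₚ′ if these hyperplanes intersect, and along Pₚ otherwise. In either case, one finds points xⱼ ∈ Γₚ and x′ⱼ ∈ Γₚ′ that tend to infinity while |xⱼ − x′ⱼ| stays bounded.

By property 3, the limits of Γₚ − xⱼ and Γₚ′ − xⱼ are the same hyperplane. Hence Pₚ and Pₚ′ are parallel and at most 2C₀ apart. Fixing p′, one concludes that every far point of Σ lies within 3C₀ + 5a of Pₚ′. The remaining part of Σ is bounded. ∎
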